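\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\bc}{{\boldsymbol\gamma}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\ff}{\mathfrak f}
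\newcommand{\fg}{\mathfrak g}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\nF}{{}^{\nabla}\!F}

\title{A short proof of the transfer principle\\ for branched rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferrucci showed that a connection allows one to integrate one-forms against manifold-valued branched rough paths of any regularity, and to pose rough differential equations (RDEs) between manifolds when the driver is quasi-geometric. We give a short proof of both theorems. The bracket differentials are treated as the monomials in one nilpotent increment $\xi$, on which a change of chart acts by substitution. The covariant differential is then $\exp_x^{-1}(x+\xi)$, which is visibly a vector, and the RDE reads $y+\dd y=\exp_y(F\exp_x^{-1}(x+\xi))$. This also gives the coefficients of the RDE in closed form. The only result of rough path theory used in the proofs is the sewing lemma.
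\end{abstract}

\section*{Introduction}

A rough path \cite{Lyo98} prescribes the first few iterated integrals of an irregular path, and with them a calculus along that path. For geometric rough paths this calculus obeys the chain rule, so it passes to manifolds unchanged. Gubinelli's branched rough paths \cite{Gub10} need not obey the chain rule. The corrections are integrals against the brackets introduced by Kelly \cite{Kel12}, the first of which plays the role of the quadratic variation. Quasi-geometric rough paths \cite{Hof00,Bel20} are those whose products follow the pattern of It\^o calculus at all orders.

For semimartingales on a manifold, Schwartz \cite{Sch82} observed that the differential and the quadratic variation together transform as a second-order vector. Meyer \cite{Mey81} used a connection to extract an ordinary vector from it, and \'Emery \cite{E90} turned this into a transfer principle for It\^o equations. The principle was extended to rough paths of finite $p$-variation with $p<3$ in \cite{ABCF22}, and to all $p$ by Ferrucci \cite{Fer22}. The latter paper has two main results. Its Theorem~4.3 gives a coordinate-free integral of one-forms against branched rough paths, with an It\^o formula. Its Theorem~5.2 reduces quasi-geometric RDEs between manifolds to ordinary RDEs, whose coefficients are found recursively. The proofs rest on several long computations with cuts of forests and with shuffles, and on the inversion of matrices of higher derivatives of a change of chart \cite[Theorems 2.8, 2.10, 3.4 and Proposition 4.2]{Fer22}.

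Our aim is to prove the same two theorems, for all $p$ and all connections, without these computations. They appear below as Theorems~\ref{thm:int} and~\ref{thm:rde}. We write the differential $\dd\bX^{(\beta_1\ldots\beta_n)}$ of a bracket as a monomial $\xi^{\beta_1}\cdots\xi^{\beta_n}$, and the expansion of the path at a given time as $x$. Both live in one finite-dimensional algebra, on which smooth functions act by Taylor expansion. The proof then consists of three observations.
\begin{enumerate}
\item The bracket relations say that $\dd g(x)=g(x+\xi)-g(x)$. In this form they are preserved by smooth maps, simply because smooth maps can be composed.
\item The pushforward through $\phi$ is the substitution of $\phi(x),\phi(x+\xi)$ for $x,x+\xi$. Hence $\int G(x,x+\xi)$ is independent of the chart for every function $G$ of two points that vanishes on the diagonal.
\item Ferrucci's transfer symbols are the Taylor coefficients of the inverse exponential map and of its tensor powers. His integrals are therefore of this form.
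\end{enumerate}

The ingredients have a history. Evaluating smooth functions on nilpotent elements is due to Weil \cite{Wei53}. Our substitutions use the universal property of forests \cite{CK98}, and we measure remainders degree by degree, as for modelled distributions \cite{Hai14}. Lifting an integral by repeated integration goes back to \cite[Remark 8.7]{Gub10}. The change of variable formulae are those of \cite{Kel12,Bel20}; see \cite{BFT23} for a canonical version. At second order, writing It\^o equations by means of the exponential map is classical \cite{BD90,E90}, as is the splitting of higher-order tangent vectors by a connection \cite{Poh66}. Closest to our third observation is the work of Cont \cite{Con26}, who uses logarithmic increments and the covariant Taylor formula to integrate closed one-forms along paths with a $p$-th variation, without a rough path lift. Kern and Lyons \cite{KL23} solve non-geometric RDEs on manifolds by flows, but consider manifold-valued rough paths only in the geometric case. What we add is the reduction of the bracket calculus of \cite{Fer22} to substitution, and the resulting closed formulae at all orders. We refer to \cite{Fer22} for definitions and for comparison, and use none of its results.

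Section~\ref{sec:back} sets up the algebra and proves the facts we need about controlled paths and brackets. Section~\ref{sec:lift} constructs lifts and pushforwards. Integration on manifolds is treated in Section~\ref{sec:int} and RDEs in Section~\ref{sec:rde}. Section~\ref{sec:concl} contains closing remarks.

\section{Background on $\R^d$-valued branched rough paths}\label{sec:back}

\subsection{Forests and differentials}

Fix $p\geq1$ and put $r=\lfloor p\rfloor$. Our labels are the non-zero multi-indices $a\in\mathbb N^d$, that is, the non-empty multisets of $\{1,\ldots,d\}$. A tuple of indices $\bb=(\beta_1,\ldots,\beta_n)$ has length $|\bb|=n$ and determines a label $(\bb)$. We write $v^a$ and $v^\bb=v^{\beta_1}\cdots v^{\beta_n}$ for monomials. Repeated indices are summed, and repeated tuples are summed over $1\leq|\bb|\leq r$.

The degree $|\ff|$ of a labelled non-planar rooted forest $\ff$ is the sum of $|a|$ over its labels. The tree $[\ff]_a$ is obtained by attaching the roots of $\ff$ to a new root labelled $a$. Let $\xi^1,\ldots,\xi^d$ be commuting indeterminates of degree $1$, and let $\cA$ be the real vector space with basis
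\[
\ff\,\xi^a,\qquad \ff\text{ a possibly empty forest},\quad a\in\mathbb N^d,\quad |\ff|+|a|\leq r .
\]
We multiply forests by disjoint union and set all products of degree greater than $r$ to zero. This makes $\cA$ a commutative algebra. The part of degree $0$ of an element is its \emph{scalar part}. We have $\cA=\cH\oplus\Omega$, where $\cH$ is spanned by the forests and $\Omega$ is the ideal generated by $\xi$. Elements of $\Omega$ are called \emph{differentials}. Define the degree-preserving linear map
\[
B\colon\Omega\to\cH,\qquad B(\ff\,\xi^a)=[\ff]_a ,
\]
and let $\bullet=B\xi\in\cH^d$ be the tuple of one-vertex trees of degree $1$.

We use primes for the same objects in another dimension $e$. Every basis element of $\cA'$ is built from $1$ and $\xi'$ by products and $B$, uniquely up to the order of factors. So each $\theta\in\Omega^e$ determines a unique unital algebra morphism
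\begin{equation}\label{eq:subst}
\Phi^\theta\colon\cA'\to\cA\qquad\text{with}\qquad\Phi^\theta\xi'=\theta,\qquad\Phi^\theta B=B\Phi^\theta .
\end{equation}
Explicitly, $\Phi^\theta[\ff]_a=B(\theta^a\,\Phi^\theta\ff)$. This map does not lower degrees, so it is compatible with the truncation.

If $z\in\cA^e$ has scalar part $Z\in\R^e$ and $g$ is smooth near $Z$, we set
\[
g(z)=\sum_{|a|\leq r}\frac{1}{a!}\,\partial^ag(Z)\,(z-Z)^a .
\]
Taylor polynomials respect products and composition, so $(gh)(z)=g(z)h(z)$ and $(g\circ\phi)(z)=g(\phi(z))$. Since $g(z)$ is a polynomial in $z$, its formation commutes with the morphisms $\Phi^\theta$ and respects congruence modulo any ideal whose elements have zero scalar part.

\subsection{Rough paths, controlled paths and integration}

Fix a control $\omega$ on $[0,T]$: a continuous, non-negative, superadditive function of $s\leq t$ that vanishes on the diagonal. Consider linear functionals $\bX_{st}$ on $\cH$, for $s\leq t$, with $\bX_{st}(1)=1$ and $\bX_{st}(\ff\fg)=\bX_{st}(\ff)\bX_{st}(\fg)$ when $|\ff|+|\fg|\leq r$. Define linear maps $\tau_{st}$ on $\cA$ recursively by $\tau_{st}1=1$, $\tau_{st}\xi=\xi$ and
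\begin{equation}\label{eq:tau}
\tau_{st}(vw)=\tau_{st}v\;\tau_{st}w\quad(|v|+|w|\leq r),\qquad\tau_{st}B\theta=\bX_{st}(B\theta)+B\tau_{st}\theta .
\end{equation}
This is the usual recursion for the Connes--Kreimer coproduct: on $\cH$ we have $\tau_{st}=(\bX_{st}\otimes\mathrm{id})\Delta_{\mathrm{CK}}$. The scalar part of $\tau_{st}h$ is $\bX_{st}(h)$ for $h\in\cH$.

\begin{defn}
The family $\bX$ is a \emph{branched rough path} if
\[
\bX_{st}(\ff)=O\big(\omega(s,t)^{|\ff|/p}\big),\qquad\bX_{su}=\bX_{tu}\,\tau_{st}\quad(s\leq t\leq u).
\]
It comes with a \emph{trace} $X\colon[0,T]\to\R^d$, which satisfies $X_t-X_s=\bX_{st}(\bullet)$.
\end{defn}

The second condition is Chen's relation, and the two together imply continuity in $(s,t)$. The bracket labels are part of the alphabet, so our $\bX$ is the object written $\widetilde\bX$ in \cite{Fer22}.

For families in $\cA$, write $v_{st}\approx w_{st}$ if for each $k$ the part of degree $k$ of $v_{st}-w_{st}$ is $O(\omega(s,t)^{(r+1-k)/p})$, uniformly in $s\leq t$. For real numbers this means $O(\omega(s,t)^{(r+1)/p})$. The relation $\approx$ is preserved by $\bX_{st}$, and by bounded families of linear maps that do not lower degrees. These include $B$ and multiplication by bounded elements. If $v$ has degree $n$, then $\tau_{st}v$ has degree at most $n$, and its part of degree $k$ is $O(\omega(s,t)^{(n-k)/p})$. Hence, for bounded $v$ and $w$ of any degree,
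\begin{equation}\label{eq:mult}
\tau_{st}(vw)\approx\tau_{st}v\;\tau_{st}w .
\end{equation}

We use the \emph{sewing lemma} in the following form \cite[Theorem 3.3.1]{Lyo98}, \cite{Gub04}. Let $\kappa>1$, and let $\Xi$ be a continuous real function with $|\Xi_{su}-\Xi_{st}-\Xi_{tu}|\leq C\omega(s,u)^\kappa$ for $s\leq t\leq u$. Then there is a path $Z$ with $|Z_t-Z_s-\Xi_{st}|\leq c_\kappa C\omega(s,t)^\kappa$. Any other path with such an estimate differs from $Z$ by a constant. We take $\kappa=(r+1)/p$.

It follows that \emph{two rough paths with $\bX_{st}\approx\bar\bX_{st}$ are equal}. Indeed, if they agree below degree $n$, then by Chen's relation their difference on a forest of degree $n$ is the increment of a path. That increment is $\approx0$, so it vanishes.

\begin{defn}
A bounded path $z$ in $\cA$ is \emph{controlled} by $\bX$ if $z_t\approx\tau_{st}z_s$. Its scalar part is denoted by the corresponding capital letter $Z$.
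\end{defn}

The basic examples are the constant path $\xi$ and
\[
x_t=X_t+\bullet .
\]

\begin{lem}\label{lem:contr}
\begin{enumerate}
\item[(i)] If $z$ is a controlled path in $\cA^e$ and $g$ is smooth near the image of $Z$, then $g(z)$ is controlled.
\item[(ii)] If $\theta$ is a controlled path in $\Omega$, there are unique increments $\int_s^t\theta$ of a real path with $\int_s^t\theta\approx\bX_{st}(B\theta_s)$. The path
\[
\textstyle\int_s\theta\colon\ t\longmapsto\int_s^t\theta+B\theta_t
\]
is controlled on $[s,T]$, with bounds depending on those of $\theta$ but not on $s$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) After multiplying by a cutoff we may assume that $g$ has compact support in $\R^e$. Let $P_s$ be its Taylor polynomial of order $r$ at $Z_s$. By \eqref{eq:mult},
\[
\tau_{st}g(z_s)=\tau_{st}P_s(z_s)\approx P_s(\tau_{st}z_s)\approx P_s(z_t)\approx g(z_t).
\]
The last step holds because $\partial^a(g-P_s)(Z_t)=O(\omega(s,t)^{(r+1-|a|)/p})$, while $(z_t-Z_t)^a$ has no terms of degree below $|a|$.

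(ii) Put $\Xi_{st}=\bX_{st}(B\theta_s)$. Chen's relation and \eqref{eq:tau} give
\[
\Xi_{su}-\Xi_{st}-\Xi_{tu}=\bX_{tu}B(\tau_{st}\theta_s-\theta_t)=O\big(\omega(s,u)^{(r+1)/p}\big).
\]
The sewing lemma provides $Z$ with $Z_t-Z_s\approx\Xi_{st}$. Then $\tau_{st}(Z_s+B\theta_s)=Z_s+\Xi_{st}+B\tau_{st}\theta_s\approx Z_t+B\theta_t$.
\end{proof}

These are the usual operations of \cite{Gub10,HK15}. Our controlled paths carry one more level than is customary, and dropping the part of degree $r$ gives the usual ones. Conversely, if the $H_a$ are controlled in the usual sense, then $\theta=\sum_aH_a\xi^a$ is controlled in ours, and $\int_s\theta$ is the rough integral $\sum_a\int_sH_a\,\dd\bX^a$ together with its Gubinelli derivatives. Thus \emph{$\xi^a$ is our notation for $\dd\bX^a$}.

\subsection{Brackets and the change of variable formula}

Let $\cI_{\mathrm b}$ and $\cI_{\mathrm q}$ be the smallest ideals $\cI$ of $\cA$ that satisfy $B(\cI\cap\Omega)\subseteq\cI$ and contain, respectively, the elements
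\begin{align}
&\bullet^a-B\big((\bullet+\xi)^a-\bullet^a\big),&&1\leq|a|\leq r,\label{eq:b}\\
&B\zeta\;B\eta-B\big(\zeta\,B\eta+\eta\,B\zeta+\zeta\eta\big),&&\zeta,\eta\text{ basis elements of }\Omega.\label{eq:q}
\end{align}
Each ideal is spanned by the homogeneous elements obtained from its generators by repeatedly multiplying by basis elements and applying $B$.

\begin{defn}
A rough path is a \emph{consistent simple bracket extension} if it vanishes on $\cI_{\mathrm b}\cap\cH$. It is \emph{quasi-geometric} if it vanishes on $\cI_{\mathrm q}\cap\cH$.
\end{defn}

These are the notions of \cite{Fer22}. By the binomial theorem, \eqref{eq:b} is Kelly's relation defining the bracket $\bX^a$. Consistency asks that the relation persist when it is multiplied by a forest or grafted onto one. That forest may itself carry bracket labels, as it does in the proof of \cite[Theorem 2.10]{Fer22}.

As for \eqref{eq:q}, it is the recursive definition of the quasi-shuffle product of words, with $B(\,\cdot\,\xi^a)$ appending the letter $a$. So the algebra morphism $\pi$ from forests to words given by $\pi[\ff]_a=(\pi\ff)a$ vanishes on $\cI_{\mathrm q}\cap\cH$. Conversely, \eqref{eq:q} rewrites products of ladders (trees without branching), and hence all forests, as combinations of ladders, and $\pi$ maps ladders bijectively to words. Therefore $\cI_{\mathrm q}\cap\cH=\ker\pi$, and quasi-geometric rough paths are those that factor through $\pi$. Since appending a letter is injective on words, we also have
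\begin{equation}\label{eq:inj}
B\theta\in\cI_{\mathrm q}\iff\theta\in\cI_{\mathrm q}\qquad(\theta\in\Omega).
\end{equation}

From now on $\cI$ denotes either $\cI_{\mathrm b}$ (the \emph{general case}) or $\cI_{\mathrm q}$ (the \emph{quasi-geometric case}). We assume that $\bX$ vanishes on $\cI\cap\cH$, and write $\equiv$ for congruence modulo $\cI$. Congruent controlled differentials give the same values of $\bX_{st}(B\theta_s)$, and so the same integrals $\int_s^t\theta$.

Given $\theta\in\Omega^e$ and $z=Z+B\theta$ with $Z\in\R^e$, put
\[
\dd g=g(z+\theta)-g(z)\in\Omega .
\]
We call $\theta$ an \emph{It\^o differential} if, for all $Z$ and all $g$ smooth near $Z$,
\begin{equation}\label{eq:ito}
g(z)\equiv g(Z)+B\,\dd g .
\end{equation}
It is enough to check this for $Z=0$ and $g$ a monomial.

\begin{lem}[Change of variable]\label{lem:ito}
\begin{enumerate}
\item[(i)] The tuple $\xi$ is an It\^o differential. In the quasi-geometric case so is every $\theta\in\Omega^e$; in particular $\cI_{\mathrm b}\subseteq\cI_{\mathrm q}$.
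\item[(ii)] If $\theta$ is an It\^o differential and $\phi$ is a smooth map, then $\dd\phi$ is an It\^o differential. Moreover $\bar z=\phi(Z)+B\,\dd\phi$ satisfies
\begin{equation}\label{eq:pair}
\bar z\equiv\phi(z),\qquad\bar z+\dd\phi\equiv\phi(z+\theta).
\end{equation}
\item[(iii)] If $\theta$ is a controlled path of It\^o differentials and $z=Z_s+\int_s\theta$, then $g(z)\equiv g(Z_s)+\int_s\dd g$. In particular $g(Z_t)-g(Z_s)=\int_s^t\dd g$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\xi$ the claim is \eqref{eq:b}. For any $\theta$, \eqref{eq:ito} holds when $g$ is affine. If it holds for $g$ and $h$, then in the quasi-geometric case \eqref{eq:q} gives
\[
g(z)h(z)\equiv g(Z)h(Z)+B\big(g(z)\,\dd h+h(z)\,\dd g+\dd g\,\dd h\big).
\]
The argument of $B$ is $\dd(gh)$. So \eqref{eq:ito} holds for all polynomials.

(ii) Applying \eqref{eq:ito} to $\phi$ gives \eqref{eq:pair}. Applying it to $g\circ\phi$ then gives
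\[
g(\bar z)\equiv(g\circ\phi)(z)\equiv g(\phi(Z))+B\big(g(\bar z+\dd\phi)-g(\bar z)\big).
\]

(iii) The path $g(z)$ is controlled. Taking scalar parts and using \eqref{eq:ito}, we get, for $s\leq t\leq u$,
\[
g(Z_u)\approx\bX_{tu}(g(z_t))=g(Z_t)+\bX_{tu}(B\,\dd g_t).
\]
Hence $g(Z_u)-g(Z_t)=\int_t^u\dd g$. Substitute this in \eqref{eq:ito}.
\end{proof}

\section{The lift of an integral}\label{sec:lift}

An integral is made into a rough path by integrating repeatedly. In the next theorem $\cI'\subseteq\cA'$ is the ideal of the same type as $\cI$.

\begin{thm}[Lift]\label{thm:lift}
Let $\theta$ be a controlled path in $\Omega^e$, and put $\Phi_t=\Phi^{\theta_t}$.
\begin{enumerate}
\item[(i)] There is a unique rough path $\bZ$ with $\bZ_{st}\approx\bX_{st}\Phi_s$. We call it the \emph{lift} of $\theta$. Congruent differentials have the same lift.
\item[(ii)] If $\zeta$ is controlled by $\bZ$, then $\Phi\zeta$ is controlled by $\bX$. If $\zeta$ is a tuple of differentials, then $\zeta$ and $\Phi\zeta$ have the same integrals over each $[s,t]$, and the same lift.
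\item[(iii)] If each $\theta_t$ is an It\^o differential, then $\bZ$ vanishes on $\cI'\cap\cH'$ and $\Phi_t\cI'\subseteq\cI$.
\end{enumerate}
\end{thm}

\begin{proof}
For each $s$, define a linear map $L_s$ from $\cA'$ to the $\bX$-controlled paths on $[s,T]$ by
\[
L_s1=1,\qquad L_s\xi'=\theta,\qquad L_s(vw)=L_sv\;L_sw\quad(|v|+|w|\leq r),\qquad L_sB\zeta=\textstyle\int_sL_s\zeta .
\]
By \eqref{eq:mult} and Lemma~\ref{lem:contr}, these paths are controlled uniformly in $s$. Write $L_{st}v$ for the value of $L_sv$ at time $t$. Let $\bZ_{st}(h)$ be the scalar part of $L_{st}h$. It is multiplicative, so it defines maps $\tau'_{st}$ as in \eqref{eq:tau}. We claim that
\begin{equation}\label{eq:L}
L_{ss}=\Phi_s,\qquad L_{su}=L_{tu}\,\tau'_{st}\quad(s\leq t\leq u).
\end{equation}
The first identity holds because both sides obey the same recursion. The second holds on $1$ and $\xi'$ and passes to products. It passes from $\zeta$ to $B\zeta$ on splitting the integral at $t$:
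\[
L_{su}B\zeta=\bZ_{st}(B\zeta)+\int_t^uL_t\tau'_{st}\zeta+BL_{tu}\tau'_{st}\zeta=L_{tu}\tau'_{st}B\zeta .
\]
Since the paths $L_sv$ are controlled, \eqref{eq:L} yields
\begin{equation}\label{eq:inter}
\tau_{st}\Phi_s\approx L_{st}=\Phi_t\tau'_{st}.
\end{equation}

(i) Taking scalar parts in \eqref{eq:L} gives Chen's relation, and taking them in \eqref{eq:inter} gives $\bZ_{st}\approx\bX_{st}\Phi_s$. As $\Phi_s$ does not lower degrees, $\bZ_{st}(\ff)=O(\omega(s,t)^{|\ff|/p})$. Uniqueness was shown in Section~\ref{sec:back}. Congruent differentials give congruent morphisms \eqref{eq:subst}, and so the same $\bX_{st}\Phi_s$.

(ii) By \eqref{eq:inter}, $\tau_{st}\Phi_s\zeta_s\approx\Phi_t\tau'_{st}\zeta_s\approx\Phi_t\zeta_t$. The integrals agree because $\bZ_{st}(B\zeta_s)\approx\bX_{st}(B\Phi_s\zeta_s)$. The lifts agree because $\bZ_{st}\Phi^{\zeta_s}\approx\bX_{st}\Phi_s\Phi^{\zeta_s}$, and $\Phi_s\Phi^{\zeta_s}=\Phi^{\Phi_s\zeta_s}$ by uniqueness in \eqref{eq:subst}.

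(iii) Both claims follow from $L_{st}\cI'\subseteq\cI$. Controlled paths with values in $\cI$ remain so when they are multiplied by controlled paths or integrated, so we need only consider the generators of $\cI'$. The map $L_s$ sends each of them to a path of the form $g(z)-\int_s\dd g$. For \eqref{eq:b}, we have $z=\int_s\theta$ and $g$ is a monomial. For \eqref{eq:q}, we have $z=(\int_sL_s\zeta,\int_sL_s\eta)$ and $g$ is the product of the two coordinates. These paths take values in $\cI$ by Lemma~\ref{lem:ito}(i) and (iii).
\end{proof}

The value of $\bZ_{st}$ on the one-vertex tree labelled $a$ is $\int_s^t\theta^a$. Let $Z$ be the trace of $\bZ$, put $z=Z+B\theta$, and let $x'=Z+\bullet'$ be the analogue of $x$ for $\bZ$. Then \eqref{eq:subst} gives
\begin{equation}\label{eq:key0}
\Phi x'=z,\qquad\Phi(x'+\xi')=z+\theta .
\end{equation}

\begin{defn}[Pushforward]
For a map $\phi$ that is smooth near the image of $X$, the \emph{pushforward} $\phi_*\bX$ is the lift of $\dd\phi=\phi(x+\xi)-\phi(x)$, with trace $\phi(X)$.
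\end{defn}

This is the pushforward of \cite[Definition 2.11]{Fer22}. Indeed, its brackets are
\[
\int\dd\phi^{k_1}\cdots\dd\phi^{k_l}=\frac{1}{|\bc^1|!\cdots|\bc^l|!}\int\partial_{\bc^1}\phi^{k_1}\cdots\partial_{\bc^l}\phi^{k_l}(X)\,\dd\bX^{(\bc^1\ldots\bc^l)}.
\]
Moreover, $\Phi_s$ acts on a tree by relabelling each vertex and attaching a forest to it, according to the terms of $\theta_s^a$ for the label $a$ of that vertex. So $\bX_{st}\Phi_s$ is the expression that defines the lift of an integral in \cite[Example 2.5]{Fer22}.

\begin{cor}\label{cor:push}
The pushforward $\bX'=\phi_*\bX$ is a consistent simple bracket extension, and it is quasi-geometric if $\bX$ is. The associated morphisms satisfy
\begin{equation}\label{eq:key}
\Phi x'\equiv\phi(x),\qquad\Phi(x'+\xi')\equiv\phi(x+\xi).
\end{equation}
If $\bZ$ is the lift of a path $\theta$ of It\^o differentials, then $\psi_*\bZ$ is the lift of $\psi(z+\theta)-\psi(z)$. In particular $\psi_*\phi_*\bX=(\psi\circ\phi)_*\bX$.
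\end{cor}

\begin{proof}
By Lemma~\ref{lem:ito}, $\dd\phi$ is an It\^o differential, so Theorem~\ref{thm:lift}(iii) gives the first claim. Combining \eqref{eq:key0} with \eqref{eq:pair} gives \eqref{eq:key}. By Theorem~\ref{thm:lift}(ii) and \eqref{eq:key0}, $\psi_*\bZ$ is the lift of $\Phi(\psi(x'+\xi')-\psi(x'))=\psi(z+\theta)-\psi(z)$. For $\theta=\dd\phi$ this is congruent to $\dd(\psi\circ\phi)$.
\end{proof}

\section{Integration against branched rough paths on manifolds}\label{sec:int}

Following \cite{Fer22}, a \emph{rough path on a manifold} $M$ consists of a path $X$ in $M$, finitely many compact intervals $I_i$ covering $[0,T]$, charts $\varphi_i$ defined near $X(I_i)$, and consistent simple bracket extensions $\bX_i$ on $I_i$ with trace $\varphi_i(X)$. These must satisfy $(\varphi_j\circ\varphi_i^{-1})_*\bX_i=\bX_j$ on $I_i\cap I_j$. By Corollary~\ref{cor:push}, pushing forward extends these data compatibly to all other charts, and being quasi-geometric does not depend on the chart.

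A \emph{two-point function} is a smooth function $G(m,m')$, defined near the diagonal of $M\times M$, that vanishes on the diagonal. In a chart, let $D_\bb G(m)$ be the derivative $\partial_\bb$ of $G(m,\cdot\,)$ at $m$. Taylor expansion of $(m,v)\mapsto G(m,m+v)$ gives
\begin{equation}\label{eq:G}
G(x,x+\xi)=\frac{1}{|\bb|!}\,D_\bb G(x)\,\xi^\bb ,
\end{equation}
which is a controlled differential.

\begin{prop}\label{prop:G}
For every two-point function $G$, the integral $\int_s^tG(x,x+\xi)$ does not depend on the chart.
\end{prop}

\begin{proof}
Let $\phi$ be a change of chart and $\bX'=\phi_*\bX$. Let $G'$ be the expression of $G$ in the new chart, so that $G=G'\circ(\phi\times\phi)$. By Theorem~\ref{thm:lift}(ii) and \eqref{eq:key},
\[
\int_s^tG'(x',x'+\xi')=\int_s^tG'\big(\phi(x),\phi(x+\xi)\big)=\int_s^tG(x,x+\xi).\qedhere
\]
\end{proof}

Over a general interval we subdivide, integrate in charts and add. By passing to a common refinement we see that the result is independent of all choices.

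Now let $\nabla$ be a connection on $M$, possibly with torsion, and write $\nabla_\ba g=\langle\nabla^ng,\partial_{\alpha_1}\otimes\cdots\otimes\partial_{\alpha_n}\rangle$. The \emph{transfer symbols} of \cite[Definition 4.1]{Fer22} are the functions $\tG^\ba_\bb$, symmetric in $\ba$, for which
\begin{equation}\label{eq:symb}
\partial_\bb g=\tG^\ba_\bb\,\nabla_\ba g\qquad\text{for all smooth }g .
\end{equation}
They define the covariant differentials
\[
\dd_\nabla\bX^{(\ba)}=\frac{|\ba|!}{|\bb|!}\,\tG^\ba_\bb(X)\,\dd\bX^{(\bb)} .
\]
Let $\lambda(m,m')=\exp_m^{-1}(m')\in T_mM$. This map is defined and smooth near the diagonal.

\begin{lem}\label{lem:symb}
The transfer symbols exist and are unique. They are given by $\tG^\ba_\bb=D_\bb(\lambda^\ba)/|\ba|!$, where $\lambda^\ba=\lambda^{\alpha_1}\cdots\lambda^{\alpha_n}$. Consequently
\begin{equation}\label{eq:dnabla}
\dd_\nabla\bX^{(\ba)}=\lambda^\ba(x,x+\xi).
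\end{equation}
\end{lem}

\begin{proof}
The velocity of a geodesic $c$ is parallel, so $(g\circ c)^{(n)}=\langle\nabla^ng,\dot c^{\otimes n}\rangle$. Taylor's formula along the geodesic from $m$ to $m'$ therefore reads
\[
g(m')-g(m)=\frac{1}{|\ba|!}\,\nabla_\ba g(m)\,\lambda^\ba(m,m')+O(|m'-m|^{r+1}).
\]
Applying $D_\bb$ shows that the stated functions satisfy \eqref{eq:symb}. If $g$ is a polynomial in $\lambda(m,\cdot\,)$, the symmetrisations of the tensors $\nabla^ng(m)/n!$ are its coefficients. These are arbitrary, so \eqref{eq:symb} has only one solution that is symmetric in $\ba$. Finally, \eqref{eq:dnabla} follows from \eqref{eq:G}.
\end{proof}

\begin{thm}[Integration on manifolds; {\cite[Theorem 4.3]{Fer22}}]\label{thm:int}
Let $\bX$ be a rough path on $M$ and $f$ a one-form. Then
\[
\int f(X)\,\dd_\nabla\bX:=\frac{1}{|\bb|!}\int f_\alpha\tG^\alpha_\bb(X)\,\dd\bX^{(\bb)}
\]
is independent of the choice of coordinates. More generally, so is $\int K_\ba(X)\,\dd_\nabla\bX^{(\ba)}$ for every covariant tensor field $K$ of rank $1\leq n\leq r$. For every $g\in C^\infty(M)$,
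\[
g(X_t)-g(X_s)=\frac{1}{|\ba|!}\int_s^t\nabla_\ba g(X)\,\dd_\nabla\bX^{(\ba)} .
\]
\end{thm}

\begin{proof}
The two-point function $G(m,m')=\langle K(m),\lambda(m,m')^{\otimes n}\rangle$ is defined without coordinates. By \eqref{eq:dnabla}, the integral of $K$ is $\int G(x,x+\xi)$, so Proposition~\ref{prop:G} applies. For the last formula, Lemma~\ref{lem:ito}(iii) and \eqref{eq:symb} give, in each chart,
\[
g(X_t)-g(X_s)=\int_s^t\frac{1}{|\bb|!}\,\partial_\bb g(x)\,\xi^\bb=\int_s^t\frac{1}{|\bb|!}\,\nabla_\ba g(x)\,\tG^\ba_\bb(x)\,\xi^\bb.\qedhere
\]
\end{proof}

\begin{rem}
The transformation law of the symbols \cite[Proposition 4.2]{Fer22} was not needed. It is the Taylor expansion in $m'$ of the tensor powers of the identity $\lambda'(\phi(m),\phi(m'))=D\phi(m)\,\lambda(m,m')$.
\end{rem}

\section{Quasi-geometric RDEs on manifolds}\label{sec:rde}

Let $M$ and $N$ be manifolds with connections, of dimensions $d$ and $e$. Let $F(q,m)\colon T_mM\to T_qN$ be a smooth field of linear maps, and let $\bX$ be a quasi-geometric rough path on $M$. We use Greek indices on $M$ and Latin ones on $N$. The equation $\dd_N\bY=F(Y,X)\,\dd_M\bX$ is given in charts by
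\begin{equation}\label{eq:rel}
\frac{1}{|\bj|!}\,\tG^k_\bj(Y)\,\dd\bY^{(\bj)}=\frac{1}{|\bb|!}\,F^k_\alpha(Y,X)\,\tG^\alpha_\bb(X)\,\dd\bX^{(\bb)} .
\end{equation}

We spell out its meaning on an interval where $X$ and $Y$ stay in charts. The unknown is an $\bX$-controlled integral $y=Y_s+\int_s\theta$, with $\theta$ a controlled path in $\Omega^e$, and $\bY$ is the lift of $\theta$. By Lemma~\ref{lem:ito}(i) and Theorem~\ref{thm:lift}(iii), $\bY$ is quasi-geometric, and in particular a consistent simple bracket extension. Its brackets are $\int\theta^a$, which are the ones used in \cite[Section 5]{Fer22}. As for any RDE, the two sides must have the same integral as controlled paths, Gubinelli derivatives included. We compare these derivatives in the quasi-shuffle algebra, that is, modulo $\cI=\cI_{\mathrm q}$.

By \eqref{eq:dnabla}, Theorem~\ref{thm:lift}(ii) and \eqref{eq:key0}, the left side of \eqref{eq:rel} is the $\bX$-controlled differential $\lambda_N(y,y+\theta)$. In view of \eqref{eq:inj}, the relation \eqref{eq:rel} therefore says that
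\begin{equation}\label{eq:log}
\lambda_N(y,y+\theta)\equiv F(y,x)\,\lambda_M(x,x+\xi).
\end{equation}
This suggests the coordinate-free map
\[
E(q,m,m')=\exp_q\big(F(q,m)\,\lambda_M(m,m')\big),
\]
defined for $m'$ near $m$. We write $\stackrel{(n)}{=}$ for equality up to terms $\dd\bX^{(\bc)}$ with $|\bc|>n$.

\begin{thm}[RDEs on manifolds; {\cite[Theorem 5.2]{Fer22}}]\label{thm:rde}
The relation \eqref{eq:rel} is invariant under changes of coordinates on $M$ and on $N$. It is equivalent to the RDE
\begin{equation}\label{eq:rde}
\dd Y^k=\frac{1}{|\bc|!}\,\nF^k_\bc(Y,X)\,\dd\bX^{(\bc)},\qquad\nF^k_\bc(q,m)=\partial_\bc\big|_{m'=m}E^k(q,m,m').
\end{equation}
These symmetric coefficients are also determined by $\nF^k_\gamma=F^k_\gamma$ and by the following two steps, carried out for $n=2,\ldots,r$ in turn:
\begin{align*}
\dd\bY^{(i_1\ldots i_l)}&\stackrel{(n)}{=}\frac{1}{|\bc^1|!\cdots|\bc^l|!}\,\nF^{i_1}_{\bc^1}\cdots\nF^{i_l}_{\bc^l}(Y,X)\,\dd\bX^{(\bc^1\ldots\bc^l)}\qquad(2\leq l\leq n),\\
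\dd Y^k&\stackrel{(n)}{=}\frac{1}{|\bb|!}\,F^k_\alpha(Y,X)\,\tG^\alpha_\bb(X)\,\dd\bX^{(\bb)}-\sum_{l=2}^n\frac{1}{l!}\,\tG^k_{i_1\ldots i_l}(Y)\,\dd\bY^{(i_1\ldots i_l)} .
\end{align*}
\end{thm}

\begin{proof}
\emph{Equivalence.} The maps $\exp_q$ and $\lambda_N(q,\cdot\,)$ are mutually inverse and depend smoothly on $q$. So \eqref{eq:log} is equivalent to
\begin{equation}\label{eq:exp}
y+\theta\equiv E(y,x,x+\xi).
\end{equation}
Since $E(q,m,m)=q$, this says that $\theta\equiv V(y)$, where $V(y)=\frac{1}{|\bc|!}\nF_\bc(y,x)\,\xi^\bc$. That is \eqref{eq:rde}, with Gubinelli derivatives compared modulo $\cI$.

Comparing them in $\cH$ instead gives the same solutions $\bY$. Indeed, suppose $\theta\equiv V(y)$ and replace $\theta$ by $V(y)$. The new differential is controlled and congruent to the old one, so $Y$ and $\bY$ are unchanged and the congruence persists. The part of degree $n$ of $V(y)$ depends only on the parts of $y$ of degree less than $n$. After $r$ replacements we therefore have $\theta=V(y)$ exactly.

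\emph{Invariance.} Let $\psi$ be a change of chart on $N$, and let $\bar E=\psi\circ E\circ(\psi^{-1}\times\mathrm{id}\times\mathrm{id})$ be the new expression of $E$. By Corollary~\ref{cor:push}, $\psi_*\bY$ is the lift of $\dd\psi=\psi(y+\theta)-\psi(y)$. Put $\bar y=\psi(Y)+B\,\dd\psi$. Then \eqref{eq:pair} and \eqref{eq:exp} give
\[
\bar y+\dd\psi\equiv\psi(y+\theta)\equiv\psi\big(E(y,x,x+\xi)\big)\equiv\bar E(\bar y,x,x+\xi),
\]
which is \eqref{eq:exp} in the new chart.

Next let $\phi$ be a change of chart on $M$, with $\bX'=\phi_*\bX$ and $E=E'\circ(\mathrm{id}\times\phi\times\phi)$. Suppose that an $\bX'$-controlled pair $y',\theta'$ satisfies \eqref{eq:exp} in the new chart. By Theorem~\ref{thm:lift}(ii), $y=\Phi y'$ and $\theta=\Phi\theta'$ are controlled by $\bX$ and define the same $Y$ and $\bY$. Since $\Phi\cI'\subseteq\cI$, applying $\Phi$ and using \eqref{eq:key} gives
\[
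y+\theta\equiv E'\big(y,\phi(x),\phi(x+\xi)\big)=E(y,x,x+\xi).
\]
The converse implications follow on replacing $\psi$ and $\phi$ by their inverses.

\emph{Recursion.} Let $W=\frac{1}{|\bc|!}\nF_\bc(q,m)\,v^\bc$ be the Taylor polynomial in $v$ of $E(q,m,m+v)-q$. Expand the identity $\lambda_N(q,E)=F\lambda_M$ by Lemma~\ref{lem:symb}. Up to degree $r$ in $v$, it reads
\[
W^k+\sum_{l=2}^r\frac{1}{l!}\,\tG^k_{i_1\ldots i_l}(q)\,W^{i_1}\cdots W^{i_l}=\frac{1}{|\bb|!}\,F^k_\alpha(q,m)\,\tG^\alpha_\bb(m)\,v^\bb .
\]
Degree $1$ gives $\nF^k_\gamma=F^k_\gamma$. Read $v^\bc$ as $\dd\bX^{(\bc)}$. The first step of the recursion is then the expansion of $W^{i_1}\cdots W^{i_l}$ up to degree $n$, which involves only the $\nF_\bc$ with $|\bc|<n$. The second step is the displayed identity up to degree $n$, which determines those with $|\bc|=n$.
\end{proof}

\begin{rem}
There is no freedom in the brackets of $\bY$. Suppose that they were taken to be $\int\theta_a$, with $\theta_a=\theta^a$ for $|a|=1$. As identities between controlled paths, the bracket relations would give $(B\theta)^a\equiv\sum_{0<b\leq a}\binom ab B((B\theta)^{a-b}\theta_b)$. The powers $\theta^b$ satisfy the same relations, so $\theta_a\equiv\theta^a$ by \eqref{eq:inj} and induction on $|a|$.
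\end{rem}

\begin{expl}[$3\leq p<4$]
Let $\Gamma$ be the symmetric bilinear map given by the symmetrised Christoffel symbols at the base point. Differentiating the geodesic equation, and then inverting the series, gives
\begin{align*}
\exp_qw&=q+w-\tfrac12\Gamma(w,w)+\tfrac13\Gamma(\Gamma(w,w),w)-\tfrac16(\partial_w\Gamma)(w,w)+O(|w|^4),\\
\lambda(m,m+v)&=v+\tfrac12\Gamma(v,v)+\tfrac16\Gamma(\Gamma(v,v),v)+\tfrac16(\partial_v\Gamma)(v,v)+O(|v|^4).
\end{align*}
With $v=\xi$, the second line is the covariant differential of \cite[Example 4.4]{Fer22}. For $M=\R^d$ and $w=F\xi$, the first line is the RDE of \cite[Example 5.1]{Fer22}.
\end{expl}

\section{Conclusions and further directions}\label{sec:concl}

Both main theorems of \cite{Fer22} follow from the fact that a change of chart acts on the pair $(x,x+\xi)$ as it does on a pair of points. We have not reproved the results of that paper on the full bracket extension, namely the lift of an arbitrary controlled path and the characterisation of quasi-geometric rough paths, because the main theorems do not require them.

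The connection entered only through $\exp$ and its inverse. Quasi-geometricity entered through \eqref{eq:inj} and through the fact that every differential is an It\^o differential. The latter can fail for a general branched driver, so RDEs between manifolds in that generality are not covered, here or in \cite{Fer22}. It is natural to ask whether \eqref{eq:exp} has an analogue there, with the simple brackets replaced by the primitive elements used in \cite{BFT23}.

\end{document}
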